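\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title[Cyclotomic factors of $q$-Euler numbers]
{Cyclotomic factors and positivity\\ of the $q$-Euler numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sch\"utzenberger asked for products of binomials $1+q^i$ that divide the
$q$-tangent number $E_{2n+1}(q)$ and reflect the power of $2$ in the tangent
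number. Such divisors were found by Andrews and Gessel and by Foata. We find
all of them, by computing the multiplicity of every cyclotomic polynomial in
every $q$-Euler number. Foata's divisor is the whole cyclotomic part of
$E_{2n+1}(q)$ except for $n=5,6,7$, where there is one more factor $1-q+q^2$.
The $q$-secant numbers have no cyclotomic factor. Consequently, the full power
of $2$ lifts to a product of binomials exactly when $n$ or $n+1$ is a power
of~$2$. We also prove that a Gaussian coefficient keeps nonnegative
coefficients when its cyclotomic factors of even order are deleted, and we
deduce a positivity theorem for quotients of the $q$-tangent numbers.
\end{abstract}

\maketitle

\section{Introduction}

A permutation $\sigma$ of $\{1,2,\ldots,N\}$ is \emph{up-down} if
$\sigma_1<\sigma_2>\sigma_3<\cdots$. The \emph{$q$-Euler numbers} are the
polynomials
\[
E_N(q):=\sum_{\sigma}q^{\inv(\sigma)},
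\]
where $\sigma$ runs over the up-down permutations of length $N$ and
$\inv(\sigma)$ is its number of inversions. They are called \emph{$q$-tangent
numbers} for odd $N$ and \emph{$q$-secant numbers} for even $N$. The first
values are $E_0(q)=E_1(q)=E_2(q)=1$ and
\[
E_3(q)=q+q^2,\quad E_4(q)=q+2q^2+q^3+q^4,\quad E_5(q)=q^2(1+q)^2(1+q^2)^2.
\]
Write $(q;q)_N=(1-q)\cdots(1-q^N)$. It is classical (see~\cite{St}) that
\begin{equation}\label{eq:gf}
\sum_{N\ge0}E_N(q)\frac{x^N}{(q;q)_N}=\frac{1+\sin_qx}{\cos_qx},
\end{equation}
where
\[
\cos_qx=\sum_{n\ge0}\frac{(-1)^nx^{2n}}{(q;q)_{2n}},\qquad
\sin_qx=\sum_{n\ge0}\frac{(-1)^nx^{2n+1}}{(q;q)_{2n+1}}.
\]
The integers $E_N:=E_N(1)$ have exponential generating function
$\tan x+\sec x$.

Since the Genocchi number $(n+1)E_{2n+1}/2^{2n}$ is an odd integer, the
$2$-adic valuation of the tangent number is
\begin{equation}\label{eq:val}
\nu_2(E_{2n+1})=2n-\nu_2(n+1).
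\end{equation}
This led Sch\"utzenberger to the problem, recorded in~\cite{Fo}, of finding
divisors of $E_{2n+1}(q)$ of the form $\prod_i(1+q^i)^{a_i}$. Andrews and
Gessel~\cite{AG} proved, among other things, that $(1+q)(1+q^2)\cdots(1+q^n)$
is one. Let $\Phi_d$ be the $d$-th cyclotomic polynomial and put
\begin{equation}\label{eq:D}
D_n(q):=\prod_{m\ge1}\Phi_{2m}(q)^{\fl{n/m}}
=\prod_{k\ge0}\prod_{i=1}^{\fl{n/2^k}}(1+q^i);
\end{equation}
see~\cite[Section~4.1]{LMWW} for the equality of the two products.
Foata~\cite{Fo} showed that $E_{2n+1}(q)$ is divisible by $D_n(q)$, and by
$(1+q^2)D_n(q)$ if $n\ge2$ is even. When $n$ is a power of~$2$, his divisor
has $2n$ binomial factors, which is the most that \eqref{eq:val} allows. For
most $n$ it has fewer than $\nu_2(E_{2n+1})$ factors. As far as we know, it has
remained open whether the missing factors of $2$ can be supplied by further
binomials.

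Later work has gone in other directions. Sagan and Zhang~\cite{SZ} extended the
theorems of Andrews and Gessel to generalized Euler numbers. Congruences modulo
cyclotomic polynomials, especially for the $q$-secant numbers, were studied
in~\cite{AF,De,GZ} and recently by Zeng~\cite{Ze}. Lin, Ma, Wang and
Wang~\cite{LMWW} proved that $D_{\fl{N/2}}(q)$ divides the generating function
of the alternating major index on permutations of length~$N$.

Here we settle the sharp form of Sch\"utzenberger's problem. The main task is
to prove upper bounds on multiplicities, that is, nonvanishing statements at
roots of unity.

\subsection{Main results}

\begin{theorem}\label{thm:tan}
Let $n,m\ge1$. No $\Phi_d$ with $d$ odd divides $E_{2n+1}(q)$. The
multiplicity of $\Phi_{2m}$ in $E_{2n+1}(q)$ is
\[
\mu(n,m)=\begin{cases}
\fl{n/m}+1&\text{if $m=2$ and $n$ is even},\\
\fl{n/m}+1&\text{if $m=3$ and $n\in\{5,6,7\}$},\\
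\fl{n/m}&\text{otherwise}.
\end{cases}
\]
\end{theorem}

Thus Foata's divisor misses exactly one cyclotomic factor in each of
$E_{11}(q)$, $E_{13}(q)$ and $E_{15}(q)$, and it misses none in any other
$q$-tangent number. Let $s(n)$ be the sum of the binary digits of $n$. Let
$\epsilon(n)$ be $1$ for even $n$ and $0$ for odd $n$.

\begin{corollary}\label{cor:sch}
Let $n\ge1$. A product $\prod_i(1+q^i)^{a_i}$ with all $a_i\ge0$ divides
$E_{2n+1}(q)$ if and only if
\[
a_m+a_{3m}+a_{5m}+\cdots\le\mu(n,m)\qquad\text{for all }m\ge1.
\]
The largest possible value of $\sum_ia_i$ is $2n-s(n)+\epsilon(n)$. It equals
$\nu_2(E_{2n+1})$ if and only if $n$ or $n+1$ is a power of $2$.
\end{corollary}

For example, $E_{11}=2^9\cdot691$, but no product of nine binomials $1+q^i$
divides $E_{11}(q)$. The answer for the $q$-secant numbers is simpler.

\begin{theorem}\label{thm:sec}
For $n\ge0$, the polynomial $E_{2n}(q)$ does not vanish at any root of unity.
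\end{theorem}

Our last result concerns the quotient $R_n(q):=E_{2n+1}(q)/D_n(q)$.

\begin{theorem}\label{thm:pos}
For $n\ge0$, the polynomial $R_n(q)$ has nonnegative integer coefficients.
Hence so does $E_{2n+1}(q)/\prod_{i=1}^n(1+q^i)$.
\end{theorem}

The first few quotients are $R_0=1$, $R_1=q$, $R_2=q^2(1+q^2)$ and
\begin{align*}
R_3&=q^3(1+q+3q^2+2q^3+3q^4+2q^5+3q^6+q^7+q^8),\\
R_4&=q^4(1+q^2)(1+q+3q^2+2q^3+3q^4+3q^5+5q^6\\
&\hspace{7em}+3q^7+3q^8+2q^9+3q^{10}+q^{11}+q^{12}).
\end{align*}

Section~\ref{sec:two} rewrites \eqref{eq:gf} in trigonometric form and gives an
algebraic form at roots of unity of even order. Theorems~\ref{thm:tan}
and~\ref{thm:sec} and Corollary~\ref{cor:sch} are proved in
Section~\ref{sec:div}, and Theorem~\ref{thm:pos} in Section~\ref{sec:pos}.
Section~\ref{sec:fin} states a conjecture and a problem.

\section{Two generating functions}\label{sec:two}

\subsection{A trigonometric form}
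We take the logarithm of the $q$-exponential and separate its odd terms, which
have no poles at roots of unity of even order. The same absence of poles is the
mechanism of the divisibility proof in~\cite[Section~4.1]{LMWW}. For upper
bounds we also rotate the variable, so that the coefficients become real.

Put $q=e^{2i\alpha}$ and
\[
u_k=\frac1{2k\sin k\alpha},\qquad
\theta=\sum_{k\text{ odd}}u_ky^k,\qquad
\psi=\sum_{k\ge2\text{ even}}u_ky^k.
\]
Define meromorphic functions $c_N(\alpha)$ by
\begin{equation}\label{eq:c}
\sum_{N\ge0}c_N(\alpha)y^N=\tan\theta+e^{-i\psi}\sec\theta.
\end{equation}
On the right, the first term is odd in $y$ and the second is even.

\begin{lemma}\label{lem:trig}
We have $E_N(q)/(q;q)_N=(ie^{-i\alpha})^Nc_N(\alpha)$. Consequently, the
multiplicity of $\Phi_d$ in $E_N(q)$ is
\begin{equation}\label{eq:mult}
\fl{N/d}+\ord_{\alpha=\pi/d}c_N(\alpha),
\end{equation}
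where a pole has negative order.
\end{lemma}

\begin{proof}
Euler's $q$-exponential satisfies
\[
e_q(x):=\sum_{N\ge0}\frac{x^N}{(q;q)_N}
=\exp\sum_{k\ge1}\frac{x^k}{k(1-q^k)}.
\]
Substitute $y=ie^{-i\alpha}x$. Since $1-q^k=-2ie^{ik\alpha}\sin k\alpha$, we
get $e_q(\pm ix)=e^{i(\psi\pm\theta)}$. Hence $\cos_qx=e^{i\psi}\cos\theta$ and
$\sin_qx=e^{i\psi}\sin\theta$, and the first claim follows from~\eqref{eq:gf}.

The polynomial $\Phi_d$ is irreducible over $\mathbb Q$, so its multiplicity is
the order of vanishing at the single root $q=e^{2\pi i/d}$. There $(q;q)_N$
vanishes to order $\fl{N/d}$, and $\alpha$ is a local coordinate.
\end{proof}

The reason for choosing this root is that
\begin{equation}\label{eq:upos}
u_1,\ldots,u_{d-1}>0\qquad\text{at }\alpha=\pi/d.
\end{equation}

\begin{lemma}\label{lem:pole}
Let $d\ge2$ and $N=ad+b$ with $0\le b<d$. Then $\Phi_d\nmid E_N(q)$ in each of
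the following cases, where the series are evaluated at $\alpha=\pi/d$ and only
their terms of degree less than $d$ are used:
\begin{enumerate}
\item $N$ and $d$ are odd, and $[y^b]\tan^{(a)}(\theta)\ne0$;
\item $N$ is even, $d$ is odd, and $[y^b]\,e^{-i\psi}\sec^{(a)}(\theta)\ne0$;
\item $N$ and $d$ are even, and $[y^b]\,e^{-i\psi}\sec\theta\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $u_k$ weight $k$. Then $c_N$ is a polynomial in the $u_k$, homogeneous of
weight~$N$. At $\alpha=\pi/d$, the function $u_k$ has a simple pole if
$d\mid k$ and is regular otherwise. A monomial of weight $N$ therefore has a
pole of order less than $a$ (or no pole, if $a=0$), unless it is $u_d^a$ times
a monomial of weight $b$. By Taylor's formula, the coefficient of $u_d^a$ in
$c_N$ is the displayed quantity multiplied by $1/a!$ in cases (1) and (2), and
by $(-i)^a/a!$ in case (3). If this coefficient is nonzero, then $c_N$ has
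order exactly $-a$, and \eqref{eq:mult} is zero.
\end{proof}

\subsection{An algebraic form}
Let $m\ge1$ and $\alpha=\pi/(2m)$. Every $u_k$ with $k$ odd is then finite. Put
\[
\omega_j=e^{i(2j+1)\alpha},\qquad
P(y)=\prod_{j=0}^{m-1}(1+\omega_jy),\qquad
\Delta(y)=\sqrt{1+y^{2m}}.
\]
The polynomial $P(y)$ is the classical Butterworth polynomial evaluated at
$iy$. Since $-\overline{\omega_j}=\omega_{m-1-j}$, we can write $P=A+iC$, where
$A$ is an even real polynomial and $C$ is an odd real polynomial. The numbers
$\omega_j^2$ are the $m$-th roots of $-1$, so
\[
A^2+C^2=P(y)P(-y)=\Delta^2.
\]

\begin{lemma}\label{lem:alg}
At $\alpha=\pi/(2m)$,
\[
\tan\theta=\frac{\Delta-A}{C}\qquad\text{and}\qquad
1+\tan^2\theta=\frac{2\Delta(\Delta-A)}{C^2}.
\]
\end{lemma}

\begin{proof}
For odd $k$, summing a geometric progression gives
$\sum_j\omega_j^k=i/\sin k\alpha$. Therefore
\[
\log\frac{P(y)}{P(-y)}=2\sum_{k\text{ odd}}\frac{y^k}{k}\sum_j\omega_j^k
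=4i\theta .
\]
It follows that $e^{2i\theta}=P/\Delta$, that is, $\cos2\theta=A/\Delta$ and
$\sin2\theta=C/\Delta$. The half-angle formulas finish the proof.
\end{proof}

\section{Divisibility properties}\label{sec:div}

Throughout this section we write $z=y^2$ and
$\tau_n(\alpha)=c_{2n+1}(\alpha)$, so that
$\tan\theta=\sum_{n\ge0}\tau_ny^{2n+1}$.

\subsection{Proof of Theorem~\ref{thm:tan}}
The orders $2m\ge8$ can be treated together.

\begin{proposition}\label{prop:large}
If $m\ge4$, then $\tau_n(\pi/2m)>0$ for all $n\ge0$.
\end{proposition}

\begin{proof}
For real $y\ge0$, let $\varphi(y)$ be the continuous argument of $P(y)$ with
$\varphi(0)=0$. Then $A=\Delta\cos\varphi$ and $C=\Delta\sin\varphi$. The
argument of $1+\omega_jy$ has positive derivative. It tends to $(2j+1)\alpha$
as $y\to\infty$, and it equals half of this at $y=1$. Hence
\[
\varphi'>0,\qquad \varphi(1)=m\pi/4,\qquad \varphi(\infty)=m\pi/2.
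\]
Let $\ell=\fl{(m-1)/2}\ge1$, and define $0<y_1<\cdots<y_\ell$ by
$\varphi(y_j)=j\pi$. The odd polynomial $C$ has degree at most $2\ell+1$, so
\[
C(y)=\gamma y\prod_{j=1}^{\ell}(1-z/y_j^2),\qquad \gamma=\varphi'(0)>0.
\]
Since $m\ge4$, we have $\varphi(1)\ge\pi$ and thus $y_1\le1$. By
Lemma~\ref{lem:alg},
\[
\tan\theta=\frac{1-A}{C}+\frac{\Delta-1}{C},
\]
and we examine the two terms separately.

The first term is an odd rational function that is regular at $0$. Its residue
at $y_j$ is $-r_j$, where
\[
r_j=\frac{1}{\varphi'(y_j)}\left(1-\frac{(-1)^j}{\Delta(y_j)}\right)>0
\]
because $\Delta(y_j)>1$. So
\[
\frac{1-A}{C}=\beta y+\sum_{j=1}^{\ell}\frac{2r_jy}{y_j^2-y^2}
\]
for some real $\beta$. If $m$ is odd, then $\deg A<\deg C$ and $\beta=0$. If
$m$ is even, then $\varphi$ increases to a multiple of $\pi$. In that case
$-A/C=-\cot\varphi$ is positive for large $y$, and so $\beta\ge0$. In both
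cases every odd power of $y$ has a positive coefficient in $(1-A)/C$.

For the second term, write
\[
\frac{\Delta-1}{C}=\frac1{\gamma y}\cdot\frac{\Delta-1}{1-z}\cdot
\frac{1-z}{1-z/y_1^2}\cdot\prod_{j=2}^{\ell}\frac1{1-z/y_j^2}.
\]
In $\Delta-1=\sum_{k\ge1}\binom{1/2}{k}z^{mk}$, the nonzero coefficients
alternate in sign and decrease in absolute value, and the first is positive.
Their partial sums are therefore nonnegative, and these are the coefficients of
$(\Delta-1)/(1-z)$. The next factor has nonnegative coefficients because
$y_1\le1$, and so do the remaining factors.
\end{proof}

\begin{proposition}\label{prop:small}
Let $m\in\{1,2,3\}$ and $n\ge1$. Then $\tau_n(\pi/2m)=0$ if and only if either
$m=2$ and $n$ is even, or $m=3$ and $n\in\{5,6,7\}$. Each of these zeros of
$\tau_n(\alpha)$ is simple.
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:alg} together with
\begin{equation}\label{eq:der}
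\sum_{n\ge0}\tau_n'(\alpha)y^{2n+1}=(1+\tan^2\theta)\,\dot\theta,\qquad
\dot\theta:=\frac{\partial\theta}{\partial\alpha}
=-\sum_{k\text{ odd}}\frac{\cos k\alpha}{2\sin^2k\alpha}\,y^k.
\end{equation}

\emph{The case $m=1$.} Here $A=1$ and $C=y$, so $\tau_n=\binom{1/2}{n+1}\ne0$.

\emph{The case $m=2$.} Here $A=1-z$ and $C=\sqrt2\,y$, so
\[
\sum_{n\ge0}\tau_nz^{n+1}=\frac{z-1+\sqrt{1+z^2}}{\sqrt2}.
\]
Thus $\tau_n=0$ exactly for even $n\ge2$. We have
$\dot\theta=-y(1-z)/\bigl(\sqrt2(1+z^2)\bigr)$, and \eqref{eq:der} becomes
\[
\sum_{n\ge0}\tau_n'z^{n+1}
=\frac1{\sqrt2}\left(\frac{(1-z)^2}{\sqrt{1+z^2}}-(1-z)\right).
\]
For even $n\ge2$ this gives $\tau_n'=-\sqrt2\binom{-1/2}{n/2}\ne0$.

\emph{The case $m=3$.} Here $A=1-2z$ and $C=y(2-z)$, so
\[
\sum_{n\ge0}\tau_nz^{n+1}=\frac{2z-1+\sqrt{1+z^3}}{2-z}.
\]
Extracting coefficients, we obtain
\[
\tau_n=\frac{\kappa_{\fl{(n+1)/3}}}{2^{n+1}},\qquad
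\kappa_r=2+\sum_{k=1}^r(-1)^{k-1}\frac{2^k}{k}\binom{2k-2}{k-1}.
\]
The first values are $\kappa_0=2$, $\kappa_1=4$ and $\kappa_2=0$. For $r\ge3$,
the number $\kappa_r=\kappa_r-\kappa_2$ is a nonempty alternating sum of
strictly increasing positive terms, so it is nonzero. Thus $\tau_n=0$ exactly
for $n=5,6,7$.

The values $\tau_0,\ldots,\tau_7$ are
$1,\frac12,\frac12,\frac14,\frac18,0,0,0$. They give
\[
1+\tan^2\theta=1+z+z^2+\tfrac54z^3+z^4+\tfrac34z^5+\tfrac38z^6
+\tfrac3{16}z^7+\cdots.
\]
Multiplying by $\dot\theta=-\sqrt3\,y(1-z^2)/(1+z^3)$, we find
\[
\tau_5'=\frac{\sqrt3}{2},\qquad \tau_6'=-\frac{\sqrt3}{8},\qquad
\tau_7'=-\frac{7\sqrt3}{16}.
\]
None of these vanishes.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:tan}]
Since $E_{2n+1}(1)>0$, the factor $\Phi_1$ does not occur. Let $d\ge3$ be odd
and write $2n+1=ad+b$ with $0\le b<d$. Then $a+b$ is odd. The series
$\tan^{(a)}(t)$ has nonnegative coefficients, and its coefficient of $t^b$ is
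$E_{a+b}/b!$. By \eqref{eq:upos},
\[
[y^b]\tan^{(a)}(\theta)\ge E_{a+b}\,u_1^b/b!>0,
\]
so $\Phi_d\nmid E_{2n+1}(q)$ by Lemma~\ref{lem:pole}.

Now let $d=2m$. The function $\tau_n$ involves only those $u_k$ with $k$ odd,
so it is regular at $\pi/d$. Its order there is given by
Propositions~\ref{prop:large} and~\ref{prop:small}. Since
$\fl{(2n+1)/2m}=\fl{n/m}$, the theorem follows from \eqref{eq:mult}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:sch}]
The binomial $1+q^i$ is the product of the $\Phi_{2m}$ for which $i/m$ is an odd
integer. This gives the first statement. Each $i$ is an odd multiple of exactly
one power of $2$, so
\[
\sum_ia_i\le\sum_{j\ge0}\mu(n,2^j)
=\sum_{j\ge0}\fl{n/2^j}+\epsilon(n)=2n-s(n)+\epsilon(n).
\]
Equality is attained by $\prod_j(1+q^{2^j})^{\mu(n,2^j)}$. By \eqref{eq:val},
this value equals $\nu_2(E_{2n+1})$ exactly when
$s(n)-\epsilon(n)=\nu_2(n+1)$. For even $n$ this says that $s(n)=1$. For odd
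$n$ it says that all binary digits of $n$ are ones.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sec}}
For real power series $f$ and $g$, write $f\preceq g$ if $g-f$ has nonnegative
coefficients. The factor $e^{-i\psi}$ in \eqref{eq:c} prevents a direct
positivity argument. We control it by comparing $\psi$ with $\theta^2$.

\begin{lemma}\label{lem:dom}
Let $d\ge3$, $\alpha=\pi/d$ and $r\ge0$, and put $F=\sec^{(r)}(\theta)$. Then,
modulo $y^d$,
\[
0\preceq\psi F\preceq\lambda F,\qquad\text{where }\lambda=\sqrt3\,\pi^2/8.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:upos}, the series $\theta$, $\psi$ and $F$ have nonnegative
coefficients modulo $y^d$. We first show that
$\psi\preceq\frac{\sqrt3}2\theta^2$. In degree $2$ we have
$u_2/u_1^2=\frac12\tan\alpha\le\frac{\sqrt3}2$. Let $k$ be even with
$4\le k<d$. Then $[y^k]\theta^2\ge2u_1u_{k-1}$. Since $\sin(k+1)\alpha\ge0$, we
have $\sin(k-1)\alpha\le2\cos\alpha\sin k\alpha$, and hence
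\[
\frac{u_k}{2u_1u_{k-1}}
=\frac{k-1}{k}\cdot\frac{\sin\alpha\,\sin(k-1)\alpha}{\sin k\alpha}
\le\frac{k-1}{k}\sin2\alpha .
\]
The last expression is at most $\sqrt3/2$ if $d\ge6$. If $d=5$, then $k=4$ and
it is at most $3/4$.

Next, Euler's product for the cosine shows that $(1-4t^2/\pi^2)\sec t$ has
nonnegative coefficients. Thus $(j+1)(j+2)E_j\le\frac{\pi^2}4E_{j+2}$ for even
$j$. The coefficient of $t^l$ in $\sec^{(r)}(t)$ is $E_{l+r}/l!$ if $l+r$ is
even, and zero otherwise. Therefore
$t^2\sec^{(r)}(t)\preceq\frac{\pi^2}4\sec^{(r)}(t)$. Substituting $t=\theta$
and combining the two bounds proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:sec}]
We have $E_{2n}(1)>0$. Let $d\ge2$ and write $2n=ad+b$ with $0\le b<d$. Put
$r=a$ if $d$ is odd and $r=0$ if $d$ is even. In both cases $r+b$ is even. With
$\alpha=\pi/d$ and $F=\sec^{(r)}(\theta)$, Lemma~\ref{lem:pole} reduces the
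theorem to showing that
\[
\Lambda:=[y^b]\,e^{-i\psi}F\ne0.
\]
By \eqref{eq:upos}, we have $[y^j]F>0$ whenever $0\le j<d$ and $r+j$ is even.
If $b\le1$, then $\Lambda=[y^b]F>0$.

Suppose that $b\ge2$, so that $d\ge3$. Iterating Lemma~\ref{lem:dom} gives
$0\preceq\psi^{j+1}F\preceq\lambda^j\psi F$ modulo $y^d$. In the Taylor series
of $\sin\psi$, keep the first term and the negative terms. This yields
\[
-\operatorname{Im}\Lambda=[y^b]\,F\sin\psi
\ge\Biggl(1-\sum_{j\ge0}\frac{\lambda^{4j+2}}{(4j+3)!}\Biggr)[y^b]\,\psi F .
\]
Since $\lambda^2=3\pi^4/64<5$, the sum is less than
$5/3!+5^3/7!+5^5/11!+\cdots<0.9$. Also $[y^b]\psi F\ge u_2[y^{b-2}]F>0$. Hence
$\Lambda\ne0$.
\end{proof}

\section{Positivity properties}\label{sec:pos}

Let $o(j)$ be the largest odd divisor of $j$. For $0\le K\le N$, define
\[
O_{N,K}(q):=\prod_{j=1}^K\frac{1-q^{o(N-K+j)}}{1-q^{o(j)}}.
\]
This is the polynomial obtained from the Gaussian coefficient $\qb NK$ by
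deleting all factors $\Phi_d$ with $d$ even. In particular,
$O_{N,K}=O_{N,N-K}$. We shall deduce Theorem~\ref{thm:pos} from the following
result.

\begin{theorem}\label{thm:odd}
The polynomial $O_{N,K}(q)$ has nonnegative coefficients.
\end{theorem}

We use a known criterion from the theory of weighted complete intersections;
see~\cite{IF,PST} and, for its use in positivity questions, \cite{GLY}. The
short proof is included for completeness.

\begin{lemma}\label{lem:ci}
Let $a_1,\ldots,a_K$ and $b_1,\ldots,b_K$ be positive integers. Suppose that,
for every nonempty $I\subseteq\{1,\ldots,K\}$, there are at least $|I|$ indices
$j$ such that $b_j$ lies in the additive semigroup generated by
$\{a_i:i\in I\}$. Then $\prod_j(1-q^{b_j})/(1-q^{a_j})$ is a polynomial with
nonnegative coefficients.
\end{lemma}

\begin{proof}
Grade $\mathbb C[x_1,\ldots,x_K]$ by $\deg x_i=a_i$. Let $V$ be the space of
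tuples $f=(f_1,\ldots,f_K)$ with $f_j$ homogeneous of degree $b_j$. Fix a
nonempty $I$. At a point $x$ with support exactly $I$, the equations $f(x)=0$
impose at least $|I|$ independent linear conditions on $f$. So the variety of
such pairs $(x,f)$ has dimension at most $\dim V$. Its nonempty fibers over $V$
are stable under the weighted action of $\mathbb C^*$, and so have positive
dimension. Hence its image is not dense in $V$.

A general $f$ therefore vanishes only at the origin. It is then a regular
sequence, and the given product is the Hilbert series of the finite-dimensional
algebra $\mathbb C[x_1,\ldots,x_K]/(f)$.
\end{proof}

The hypothesis of Lemma~\ref{lem:ci} will follow from a counting inequality.

\begin{lemma}\label{lem:window}
Let $S$ be the additive semigroup of positive integers generated by a nonempty
set of odd numbers, and let $T=\{j\ge1:o(j)\in S\}$. For all real $Y\ge X\ge0$,
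\begin{equation}\label{eq:window}
|T\cap(Y,Y+X]|\ge|T\cap(0,X]|.
\end{equation}
\end{lemma}

\begin{proof}
Let $S^\circ$ be the set of odd elements of $S$, so that $T=S^\circ\sqcup2T$.
Every positive multiple of an element of $S^\circ$ lies in $T$. Put
\[
m=\min S,\qquad U=S^\circ\cap[m,2m),\qquad W=\max U.
\]

Suppose first that $W=m$. The interval $(Y,Y+X]$ contains at least as many
multiples of $m$ as $(0,X]$ does. Any other element of $T\cap(0,X]$ has the
form $2^ex$ with $x\in S^\circ$, $m\nmid x$ and $x>2m$. Send it to
$2^e(x+s_e)$, where $s_e\ge0$ is the largest multiple of $2m$ not exceeding
$Y/2^e$. This map is injective. Its values lie in $T\cap(Y,Y+X]$ and are not
multiples of $m$, which proves \eqref{eq:window}.

Now let $W>m$. We use induction on $\fl X$, the case $X<m$ being trivial. Since
$T=S^\circ\sqcup2T$, the induction hypothesis for $(X/2,Y/2)$ shows that
\eqref{eq:window} holds whenever
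\begin{equation}\label{eq:oddwindow}
|S^\circ\cap(Y,Y+X]|\ge|S^\circ\cap(0,X]|.
\end{equation}
If $(Y-m,Y]$ contains an even element $s$ of $S\cup\{0\}$, then the map
$x\mapsto x+s$ proves \eqref{eq:oddwindow}. Assume from now on that it contains
none.

Let $h\ge0$ be the even integer with $hm\le Y<(h+2)m$. The numbers
$hm+j(W-m)$ with $0\le j\le h$ are even elements of $S\cup\{0\}$. The first is
at most $Y$, and consecutive ones differ by less than $m$. They cannot jump
over $(Y-m,Y]$, so
\begin{equation}\label{eq:hW}
hW\le Y-m.
\end{equation}
Let $B=S^\circ\cap(2m,X]$. There are two cases.

\emph{Case 1: $B\ne\emptyset$.} Then $Y\ge X>2m$, so $h\ge2$. Let $L$ be the
set of sums of $h$ elements of $U$, with repetitions allowed. It consists of
even numbers between $hm$ and $hW$. By \eqref{eq:hW} and the choice of $h$,
\[
B+L\subseteq S^\circ\cap(Y,Y+X].
\]
Nonempty finite sets of integers satisfy $|G+H|\ge|G|+|H|-1$. Since
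$|U|\ge2$, we get
\[
|B+L|\ge|B|+h(|U|-1)\ge|B|+|U|,
\]
which gives \eqref{eq:oddwindow}.

\emph{Case 2: $B=\emptyset$.} Then $X<3m$, because $3m\in S^\circ$. Each
element of $T\cap(0,X]$ is $w$ or $2w$ for some $w\in U$. Hence the right side
of \eqref{eq:window} is at most $\sum_{w\in U}\fl{X/w}$.

For each $w\in U$, take the first $\fl{X/w}\le2$ multiples of $w$ that exceed
$Y$. They lie in $T\cap(Y,Y+X]$. By \eqref{eq:hW} and the choice of $h$, they
have the form $jw$ with $j\in\{h+1,h+2,h+3\}$. It remains to see that they are
all distinct. Suppose that $jw=j'w'$ with $w>w'$. As $w$ and $w'$ are odd, $j$
and $j'$ have the same parity, so $j=h+1$ and $j'=h+3$. But
\[
(h+1)w\le hW+W<Y+m<(h+3)m\le(h+3)w',
\]
a contradiction. This proves \eqref{eq:window}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:odd}]
By symmetry, assume that $K\le N-K$. Put $a_j=o(j)$ and $b_j=o(N-K+j)$. Given a
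nonempty $I\subseteq\{1,\ldots,K\}$, let $S$ be generated by
$\{a_i:i\in I\}$, and let $T$ be as in Lemma~\ref{lem:window}. Then
$I\subseteq T\cap(0,K]$. Taking $X=K$ and $Y=N-K$ in that lemma, we see that
$b_j\in S$ for at least $|I|$ indices $j$. So Lemma~\ref{lem:ci} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:pos}]
Splitting an up-down permutation at its largest letter gives the standard
recurrence
\[
E_{2n+1}(q)=\sum_{j+k=n-1}q^{2k+1}\qb{2n}{2j+1}E_{2j+1}(q)E_{2k+1}(q)
\qquad(n\ge1).
\]
The product of the cyclotomic factors of even order is $D_n$ both for
$(q;q)_{2n}$ and for $(q;q)_{2n+1}$. Hence, for $j+k=n-1$,
\[
\qb{2n}{2j+1}=O_{2n,2j+1}\,\frac{D_n}{D_jD_k}.
\]
Dividing the recurrence by $D_n$, we obtain
\begin{equation}\label{eq:R}
R_n=\sum_{j+k=n-1}q^{2k+1}\,O_{2n,2j+1}\,R_jR_k,\qquad R_0=1.
\end{equation}
Theorem~\ref{thm:odd} and induction show that $R_n$ has nonnegative integer
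coefficients. By \eqref{eq:D}, the quotient $D_n/\prod_{i=1}^n(1+q^i)$ is a
product of binomials, which gives the second statement.
\end{proof}

\section{Concluding remarks and further conjectures}\label{sec:fin}

By Theorem~\ref{thm:tan}, Foata's divisor has the largest degree among the
divisors in Sch\"utzenberger's problem, except for $n=5,6,7$. In those three
cases the optimal divisor is obtained by replacing one of its factors $1+q$
with $1+q^3$.

\subsection{A positivity conjecture}
For odd $n$, Theorem~\ref{thm:pos} says that the quotient by Foata's divisor
has nonnegative coefficients. For even $n$, that divisor has an additional
factor $1+q^2$, which our argument does not remove.

\begin{conjecture}
For even $n\ge2$, the polynomial $R_n(q)/(1+q^2)$ has nonnegative coefficients.
\end{conjecture}

We have checked this only for $n=2$ and $n=4$. By \eqref{eq:R} and induction,
it would suffice to prove that $(1-q^2+q^4-\cdots+q^{2n-4})R_{n-1}(q)$ has
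nonnegative coefficients for every even $n\ge2$.

\subsection{Other descent sets}
The $q$-Euler numbers are the case $k=2$ of the polynomials studied
in~\cite{SZ}. These count permutations by inversions when the descents occur
exactly at the multiples of $k$.

\begin{problem}
Determine the multiplicities of all cyclotomic factors of these polynomials for
$k\ge3$.
\end{problem}

\end{document}
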